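\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=30mm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Zb}{\overline{Z}}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\TAS}{TAS}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Partially flat ideal triangulations of cone-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the theorems of Choi and of Casella, Luo and Tillmann on positively oriented ideal triangulations to triangulations containing flat tetrahedra. Suppose that a (possibly incomplete) hyperbolic cone-manifold is realised by positively oriented and flat ideal tetrahedra, with cone angles at most $2\pi$ at the edges. We show that the variety of shapes with these cone angles is smooth of the expected dimension at this point, that the holonomies of the surgery slopes are local coordinates, and that no other non-negatively oriented solution has the same coordinates. The bound $2\pi$ is optimal. The general form of the theorem allows vertex links of any genus and contains the positively oriented case, and none of its three hypotheses can be omitted.
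\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be obtained by deleting the vertices of a closed, oriented, triangulated 3--dimensional pseudo-manifold, and let $g$ be the total genus of the vertex links. Hyperbolic shapes for the tetrahedra that produce no shearing along the edges make $N$ a possibly incomplete cone-manifold. Casella, Luo and Tillmann~\cite{CLT}, following Choi~\cite{Ch} in the case of torus links, proved that the \emph{positively oriented} shapes with given cone angles form a complex manifold of dimension $g$, on which the holonomies of $g$ longitudes are local coordinates. In this paper we allow tetrahedra to be flat.

Flat tetrahedra appear on the boundary of the positively oriented locus, and for incomplete structures one cannot always restore positivity by changing the triangulation~\cite{Ch,FPS}. Petronio and Weeks~\cite{PW} showed that a partially flat solution of the edge and completeness equations of a cusped manifold defines its complete structure, but that without completeness, squashing the flat tetrahedra can change the topology. We therefore regard a solution as realising a cone-manifold structure when it is \emph{collapsible}, meaning that the fibres of this squashing are arcs of bounded combinatorial length (\S\ref{sec:flat}). At the complete structure of a cusped manifold, smoothness can be deduced from the representation variety; see Petronio and Porti~\cite{PP} for a discussion. We know of no earlier general smoothness theorem for incomplete partially flat solutions.

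We show that a collapsible solution with cone angles at most $2\pi$ is a smooth point of the variety of shapes with these cone angles, and that the dimension there is $g$ (Corollary~\ref{cor:smooth}). Any longitudes give local coordinates, provided that they avoid at most one exceptional slope on each incomplete torus link. The surgery slopes are never exceptional, and their holonomies determine the solution among all non-negatively oriented ones (Theorem~\ref{thm:main}). The bound on the cone angles is only needed at edges with two dihedral angles equal to $\pi$, and at incomplete vertices of flat tetrahedra. In this form the theorem contains the positively oriented case, and it applies to complete partially flat structures with links of any genus (Corollary~\ref{cor:complete}). There is no restriction on the cone angles along the cores of a Dehn filling (Corollary~\ref{cor:filling}), in contrast to the local rigidity theorem of Hodgson and Kerckhoff~\cite{HK}.

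The methods of \cite{Ch,CLT}, like the concavity arguments of Rivin~\cite{Ri}, Futer and Gu\'eritaud~\cite{FG} and Luo and Yang~\cite{LY}, control the dihedral angles. They say nothing about deformations that only change the shapes of flat tetrahedra, and such deformations do occur. We identify them with stationary measures of a random walk on the vertex links, use integral geometry to show that the walk drifts in the direction of incompleteness, and show that on a torus it has at most one closed class. The foliation of the flat tetrahedra is taken from \cite{PW} (see also \cite{Da}), and the walk is a version of the one on T--graphs studied by Kenyon and Sheffield~\cite{KS}. Lemma~\ref{lem:strip} is related to the inequalities of Danciger, Maloni and Schlenker~\cite{DMS} for the angles of ideal half-pipe and anti-de Sitter polyhedra.

One might hope that it suffices to have one tetrahedron that is not flat. The last two sections show that this is false, and that the theorem is sharp in each respect. The figure-eight knot complement has a solution with an exceptional slope (\S\ref{sec:slope}). The bound $2\pi$ cannot be replaced by any larger number, and Corollary~\ref{cor:smooth} fails when any one of its three hypotheses is dropped (\S\ref{sec:examples}).

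\section{Preliminaries}

\subsection{Pseudo-manifolds and shapes}

Our notation mostly follows \cite{CLT}. Let $P$ be a closed connected pseudo-manifold, made from a finite set $T$ of oriented tetrahedra by orientation-reversing face pairings. Its sets of edges and vertices are $E$ and $V$. The link $\Lk(v)$ has genus $g_v$, and $g=\sum g_v$. Let $L$ be the disjoint union of the links. It is a triangulated surface whose vertices are the ends of the edges of $P$.

Let $\Box$ be the set of pairs of opposite edges of the tetrahedra. The three pairs in a tetrahedron $\sigma$ are cyclically ordered, $q\to q'\to q''$, and $i(q,e)$ is the number of edges in $q$ that are identified with $e\in E$. Put
\[
\Zb=\Big\{z\in(\C\setminus\{0,1\})^{\Box}\ \Big|\ z(q')=\frac1{1-z(q)}\ \text{ and }\ \im z(q)\ge0\ \text{ for all } q\Big\}.
\]
A tetrahedron is \emph{flat} if its shapes are real. We take $\im\log z(q)\in[0,\pi]$; this is the dihedral angle at the edges in $q$. The three logarithms in a tetrahedron have sum $\pi i$. The \emph{log-curvature} is
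\[
G(z)(e)=\sum_q i(q,e)\log z(q).
\]
Near a point of $\Zb$ we continue the logarithms analytically to the complex manifold $(\C\setminus\{0,1\})^T$ of all shapes. Statements about derivatives and level sets refer to such a neighbourhood, in which flat tetrahedra may become negatively oriented.

A \emph{cone solution} is a point $z\in\Zb$ with $G(z)=i\kappa$, where $\kappa\colon E\to(0,\infty)$ gives the \emph{cone angles}. The dihedral angles are also angles of the triangles of $L$. If a compact surface $S$ is glued from such triangles, and $\theta(x)$ is the total angle at a vertex $x$, then
\begin{equation}\label{eq:GB}
2\pi\chi(S)=\sum_{x\notin\partial S}(2\pi-\theta(x))+\sum_{x\in\partial S}(\pi-\theta(x)).
\end{equation}

\subsection{Holonomy and tangential angle structures}

For an oriented closed normal curve $\alpha$ in $L$, let $\eta(q,\alpha)$ be the number of corners of type $q$ that $\alpha$ cuts off on its right, minus the number on its left. For $w\in\C^\Box$ write $w(\alpha)=\sum_q\eta(q,\alpha)w(q)$, and extend this to real linear combinations of curves. The \emph{holonomy} of $\alpha$ is $h_\alpha(z)=(\log z)(\alpha)$.

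A \emph{system of longitudes} $\LL$ consists, for each $v$, of $g_v$ real combinations of curves that span a Lagrangian subspace of $H_1(\Lk(v);\R)$ for the intersection form $\iota$. We put $H_\LL=(h_\lambda)_{\lambda\in\LL}$. A \emph{slope} on a torus is a line in its real first homology.

Let $J\subset\R^\Box$ consist of the vectors with sum zero in each tetrahedron, and let
\[
\TAS=\Big\{w\in J\ \Big|\ \sum_q i(q,e)w(q)=0\text{ for all }e\in E\Big\},\qquad
Q_\alpha=\sum_q\eta(q,\alpha)\big((q')^*-(q'')^*\big),
\]
where $q^*$ is the standard basis vector. We use the following form of results of Neumann~\cite{Ne} and Futer and Gu\'eritaud~\cite{FG}.

\begin{lem}[{\cite[Lemmas 4--6]{CLT}}]\label{lem:TAS}
The space $\TAS$ has dimension $|T|+g$ and is spanned by the vectors $Q_\beta$. Moreover, $Q_\beta(\alpha)=2\iota(\alpha,\beta)$.
\end{lem}

Thus each $w\in\TAS$ defines a class $[w]\in H^1(L;\R)$. Define a skew form $\omega=\sum_\sigma\omega_\sigma$ on $J$ by
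\[
\omega_\sigma(w_1,w_2)=w_1(q)w_2(q')-w_1(q')w_2(q),
\]
which does not depend on the choice of $q$ in $\sigma$. Then $\omega(w,Q_\alpha)=w(\alpha)$. If $Q_\beta$ vanishes on $\LL$, then the class of $\beta$ lies in the Lagrangian span of $\LL$. Hence
\begin{equation}\label{eq:isotropic}
\omega(w_1,w_2)=0\quad\text{whenever $w_1,w_2\in\TAS$ both vanish on $\LL$.}
\end{equation}

If $z$ is a cone solution, then $\log|z|\in\TAS$, and we write $\delta=[\log|z|]$. Up to a universal sign, $\delta(\alpha)$ is the distance by which a horosphere is displaced when it is continued around $\alpha$. A vertex is \emph{complete} if $\delta$ vanishes on its link. On an incomplete torus link, the kernel of $\delta$ is the \emph{surgery slope}.

\subsection{Flat tetrahedra}\label{sec:flat}

A flat tetrahedron has angle $\pi$ at two opposite edges, its \emph{diagonals}, and angle $0$ at the other four. We view it as a topological tetrahedron projecting onto an ideal quadrilateral in $\HH^2$, so that the two faces containing one diagonal lie above the two faces containing the other. The fibres over interior points are \emph{vertical segments}. Faces are glued by isometries. A \emph{vertical path} is a concatenation of vertical segments that passes from one flat tetrahedron to the next through interior points of faces.

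A cone solution is \emph{admissible} if it has the following three properties.
\begin{itemize}
\item[(C)] It is \emph{collapsible}: the number of segments in a vertical path is bounded.
\item[(E)] Every edge at which more than one dihedral angle equals $\pi$ has cone angle $2\pi$.
\item[(V)] At every incomplete vertex of a flat tetrahedron, all edges of $P$ have cone angle at most $2\pi$.
\end{itemize}
All three are vacuous if no tetrahedron is flat, and (E) and (V) hold whenever $\kappa\le2\pi$. We call the incomplete vertices of flat tetrahedra \emph{surgery vertices}. By (V) and \eqref{eq:GB}, the link of a surgery vertex is a torus with all cone angles equal to $2\pi$.

Assume (E). An edge is \emph{buried} if it meets only flat tetrahedra, and then its cone angle is $\pi$ or $2\pi$. Around any other edge, a maximal run of consecutive flat tetrahedra is a \emph{wedge}. By (E), such an edge has at most one dihedral angle equal to $\pi$. So each wedge is either \emph{sharp}, of angle $0$, or \emph{straight}, of angle $\pi$, and each edge has at most one straight wedge.

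Glue the flat triangles of $L$ along the sides that they share. The components of the resulting surface are the \emph{blocks}. The interior vertices of a block are ends of buried edges. Its boundary vertices are ends of wedges, and we call them its sharp and straight \emph{corners}. Several corners may lie at the same vertex of $L$, but at most one of them is straight. A block is \emph{pointed} if it has a sharp corner. By \eqref{eq:GB}, a pointed block is a disc.

\section{Statements and proofs of the main results}

The goal of this section is Theorem~\ref{thm:main}, which extends \cite[Theorem 9]{CLT} to admissible cone solutions. The main step is Proposition~\ref{pro:drift}.

\subsection{Reduction to the flat tetrahedra}

A \emph{slide} at $z\in\Zb$ is a vector $w\in\TAS$ of one of two kinds. An \emph{infinitesimal} slide has the form $\dot z/z$, where $\dot z$ is a real tangent vector supported on the flat tetrahedra. A \emph{finite} slide has the form $\log\tilde z-\log z$, where $\tilde z\in\Zb$ has the same dihedral angles as $z$. In both cases $w$ is supported on the flat tetrahedra.

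\begin{lem}\label{lem:slide}
Let $z\in\Zb$. If $d(G,H_\LL)$ is not injective at $z$, then some non-zero infinitesimal slide vanishes on $\LL$. If another point of $\Zb$ has the same image under $(G,H_\LL)$, then some non-zero finite slide vanishes on $\LL$.
\end{lem}

\begin{proof}
For a tangent vector $\dot z$, put $A=\dot z/z\in J\otimes\C$. If $\zeta=z(q)$ is a shape of $\sigma$, then
\begin{equation}\label{eq:positive}
\omega_\sigma(\re A,\im A)=\im\big(\overline{A(q)}A(q')\big)=\frac{|\dot\zeta|^2\im\zeta}{|\zeta(1-\zeta)|^2}.
\end{equation}
If $\dot z$ is in the kernel, these terms have sum zero by \eqref{eq:isotropic}, so $\dot z$ is supported on the flat tetrahedra. Then $\re A$ and $\im A$ are infinitesimal slides vanishing on $\LL$.

Now let $\tilde z$ have the same image as $z$, and put $A=\log\tilde z-\log z$. Again $\omega(\re A,\im A)=0$. It suffices to show that $I=\omega_\sigma(\re A,\im A)$ is positive whenever the angles of $\sigma$ in $z$ and $\tilde z$ differ.

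If neither shape is real, join the two triples of angles by a line segment and integrate \eqref{eq:positive} along it. This gives $I>0$, so $I\ge0$ in all cases by continuity. If only one shape is real, say $z(q)$, then $A(q')/A(q)$ is a non-constant holomorphic function of $\tilde z(q)$ on the upper half plane. Its imaginary part is non-negative, hence positive. If both shapes are real, we may assume by symmetry that $z(q)<0$ and $\tilde z(q')<0$. Then $z(q'')>1>\tilde z(q'')>0$, and $I=\pi\log(z(q'')/\tilde z(q''))>0$.
\end{proof}

\subsection{The flat part}

Let $z$ be a cone solution satisfying (E). Take two copies of each flat tetrahedron, one for each choice of upper diagonal. Lift each face pairing between flat tetrahedra so that upper faces are glued to lower faces, and delete the vertices. Call the result $W$.

Each interior edge of $W$ lies over a buried edge, and has angle $2\pi$ and no shear. Each wedge has two lifts. The unglued lower faces, joined along lifts of straight wedges, form an ideally triangulated hyperbolic surface $R^-$. The unglued upper faces form a surface $R^+$. These surfaces may be disconnected or incomplete. Each straight wedge gives one interior edge of $R^-$ and one of $R^+$. The lifts of the sharp wedges form the common geodesic boundary of $R^-$ and $R^+$. Let $W^\circ$ be the complement of these boundary edges in $W$.

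At an interior edge of $W$, one tetrahedron lies above, one lies below, and the others form two piles, on the left and on the right. As there is no shear, their projections to $\HH^2$ agree, and each point of the edge has a neighbourhood that is the product of a disc in $\HH^2$ and a vertical interval. At a straight wedge the same holds with a half-open interval. So the vertical segments form an oriented foliation of $W^\circ$, transverse to the boundary, whose holonomy maps are hyperbolic isometries. Near a sharp wedge there is a single pile, and the leaves run directly from $R^-$ to $R^+$.

\begin{lem}\label{lem:product}
Suppose that $z$ also satisfies \textup{(C)}. Then every leaf is an interval from $R^-$ to $R^+$, and flowing along the leaves gives an isometry $R^-\to R^+$ fixing the boundary. Thus $W$ is $R^-\times[0,1]$ with the intervals over $\partial R^-$ collapsed. A leaf that passes sufficiently close to an ideal vertex only crosses faces incident with that vertex.
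\end{lem}

\begin{proof}
Let $n$ be the bound in (C). If a leaf contains $m$ consecutive segments, counted with repetition for a closed leaf, then some nearby leaf misses the edges and contains at least $m$ segments. So $m\le n$, and each leaf is a compact interval. This gives the isometry and the product structure. For the last claim, fix small horodiscs at the vertices of all the quadrilaterals. The depth of a leaf in these horodiscs changes by a bounded amount at each face, and this happens at most $n$ times.
\end{proof}

The next lemma shows that (C) is often automatic.

\begin{lem}\label{lem:automatic}
Let $z$ be a cone solution satisfying \textup{(E)}, in which not all tetrahedra are flat. If $\delta$ vanishes on every loop in every block, then $z$ is collapsible.
\end{lem}

\begin{proof}
By hypothesis, there are arbitrarily small horodiscs at the vertices of the quadrilaterals that match across faces. So each leaf lies in a compact subset of $W$.

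Let $O\subset W^\circ$ be the union of the leaves that are compact intervals. It is open. Each component of $W$ has an unglued face, since $P$ is connected. The flow preserves area and the faces have finite total area, so almost every leaf starting on this face is compact. Hence $O$ meets every component.

A leaf outside $O$ stays away from the sharp wedges, so it lies in a compact subset of $W^\circ$. Cover this set by finitely many foliated charts. Since the transition maps are transverse isometries, there is $r>0$ such that a transverse disc of radius $r$ can be carried along the entire leaf. The leaves through this disc are also outside $O$. Hence $O$ is closed, and $O=W^\circ$.

The number of segments in a leaf is now locally bounded on $W$, and so it is bounded outside the horodiscs. A leaf inside the horodiscs crosses the same tetrahedra as some leaf on their boundary.
\end{proof}

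\subsection{Strips of ideal triangles}

Until \S\ref{sec:main}, let $z$ be a cone solution satisfying (C) and (E), and let $w$ be a slide at $z$. We identify $R^-$ and $R^+$ by Lemma~\ref{lem:product}, and obtain a single surface $R$ of finite area with two ideal triangulations $\tau^-$ and $\tau^+$. By \eqref{eq:GB}, a vertex link of $W$ lying over a pointed block is a disc with exactly two sharp corners. It corresponds to a \emph{spike} of $R$, that is, an end between two asymptotic boundary edges.

If $e$ has a straight wedge, let $\mu(e)$ be the sum of $w$ over that wedge. For the other edges that are not buried, put $\mu(e)=0$. For a sharp wedge $b$, let $\nu(b)$ be \emph{minus} the sum of $w$ over $b$. We use the same notation for the lifts to $R$. Since $w\in\TAS$,
\begin{equation}\label{eq:balance}
\mu(e)=\sum_{b\text{ at }e}\nu(b).
\end{equation}

The shapes $z$ satisfy the gluing equations at the interior edges of $W$, so they develop the ideal vertices of the universal cover of each component of $W$ into $\partial\HH^2$. The same is true of $\tilde z$ if $w$ is finite, and of $z+t\dot z$ to first order in $t$ if $w$ is infinitesimal. We write $\Delta$ for the change from $z$ to $\tilde z$, or for the derivative at $t=0$, respectively.

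\begin{lem}\label{lem:mu}
If $\mu=0$, then $w=0$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:product}, the preimage of $R^-$ in the universal cover of a component of $W$ is connected and has every ideal vertex among its vertices. If $\mu=0$, the shears of $\tau^-$ do not change. So the developed vertices do not move, up to an isometry, and no cross-ratio changes.
\end{proof}

\begin{lem}\label{lem:strip}
Let $\gamma$ be a maximal geodesic of finite length in $R$ that starts on a boundary edge $b$. List its crossings with the interior edges of both $\tau^-$ and $\tau^+$ as $e_1,e_2,\dots$.
\begin{itemize}
\item[(i)] If $\gamma$ ends on a boundary edge $b'$, then there are $\alpha_i,\beta_i\ge0$ with
\[
\nu(b)=\sum\alpha_i\,\mu(e_i),\qquad \nu(b')=\sum\beta_i\,\mu(e_i).
\]
If $\gamma$ cuts off a spike, then $\alpha_i,\beta_i>0$ and $\alpha_i+\beta_i=1$. Otherwise $\alpha_i+\beta_i<1$.
\item[(ii)] If $\gamma$ does not end on $\partial R$, then $\nu(b)=\sum\alpha_i\,\mu(e_i)$, where $0\le\alpha_i<1$ and only finitely many $\alpha_i$ are non-zero.
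\end{itemize}
For infinitesimal slides, the coefficients do not depend on $w$.
\end{lem}

\begin{proof}
Each side of an ideal triangle carries a \emph{mark}, the foot of the perpendicular from the opposite vertex. On passing through a wedge, the mark jumps by plus or minus the sum of $\log|z|$ over the wedge. The sign is given by the sense of rotation about the oriented edge.

(i) The leaves over $\gamma$ form a disc. Its boundary runs from $b$ to $b'$ through a strip of triangles of $\tau^-$, and returns through a strip of triangles of $\tau^+$. Orient the edges that it meets so that they all cross the disc in the same direction. Let $s_b$, $s_{b'}$ and $s_i$ be the jumps of the mark along this boundary. All wedges are passed in the same sense of rotation, so for one of the two choices of direction we have
\[
\Delta s_i=\mu(e_i),\qquad \Delta s_b=-\nu(b),\qquad \Delta s_{b'}=-\nu(b').
\]

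Both strips develop to embedded strips between the same two geodesics $b$ and $b'$, and this persists under the slide. These geodesics are asymptotic exactly when $\gamma$ cuts off a spike, which is a combinatorial property of either strip. Let $o\in b$ and $o'\in b'$ be the ends of the common perpendicular or, in the asymptotic case, of the horocyclic arc of length one. Let $u^\pm$ be the signed distance to $o$ from the mark on $b$ of the strip in $\tau^\pm$, and define $v^\pm$ in the same way on $b'$. Then
\begin{equation}\label{eq:closing}
s_b=u^+-u^-,\qquad s_{b'}=v^--v^+.
\end{equation}

The numbers $u^-$ and $v^-$ are smooth functions of the jumps in the lower strip, defined for all real values of these jumps. Hold the first triangle fixed. Increasing $s_i$ moves the last triangle by the Killing field $\xi_i$ of unit translation along $e_i$. Write
\[
\xi_i=\alpha_i\xi_b+\beta_i\xi_{b'}+\xi,
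\]
where $\xi$ is a translation along the common perpendicular, and $\xi=0$ in the asymptotic case. The field $\xi_b$ changes only $u^-$, at rate $1$. The field $\xi_{b'}$ changes only $v^-$, at rate $-1$, and $\xi$ changes neither. So the right-hand sides of \eqref{eq:closing} have partial derivatives $-\alpha_i$ and $-\beta_i$. The same holds for the upper strip, where both the direction of travel and the signs in \eqref{eq:closing} are reversed. This gives the two formulae for an infinitesimal slide. For a finite slide, average $\alpha_i$ and $\beta_i$ over the line segment between the two vectors of jumps. The required inequalities survive averaging, so it remains to check them for a single strip.

In the asymptotic case, let $b,e_i,b'$ be the vertical lines over $0,t,1$ in the upper half plane. Then $\alpha_i=1-t$ and $\beta_i=t$. Otherwise, take $b=(-1,1)$, $b'=(-r,r)$ and $e_i=(-x,y)$, where $1\le x,y\le r$ and $e_i\ne b,b'$. We have $\xi_i=\frac{(\zeta+x)(y-\zeta)}{x+y}\,\partial_\zeta$, and $\xi$ is a multiple of $\zeta\partial_\zeta$. Comparing coefficients gives
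\[
\alpha_i=\frac{2(r^2-xy)}{(x+y)(r^2-1)},\qquad
\beta_i=\frac{2r(xy-1)}{(x+y)(r^2-1)},
\]
\[
1-\alpha_i-\beta_i=\frac{(x-1)(r-y)+(y-1)(r-x)}{(x+y)(r+1)}>0.
\]

(ii) Now $\gamma$ leaves every compact set and crosses infinitely many triangles. Stop it at a point far along it. By Lemma~\ref{lem:product}, the last triangles of the two strips then share an ideal vertex $a$ in the universal cover of $W$. Only finitely many triangles surround an end of $b$, so we may assume that $a$ is not an end of $b$. Let $o\in b$ be the foot of the perpendicular from $a$, and argue as before with the first equation in \eqref{eq:closing}. This time $\alpha_i$ is determined by the condition that $\xi_i-\alpha_i\xi_b$ fixes $a$. With $b=(-1,1)$, $a=\infty$ and $e_i=(-x,y)$, we get $\alpha_i=2/(x+y)<1$. If $e_i$ ends at $a$, we get $\alpha_i=0$.
\end{proof}

\subsection{A random walk on the vertex links}

Let $X$ be the set of ends of the edges that are not buried, and regard $\mu$ as a function on $X$. We identify a straight corner with the element of $X$ at which it lies.

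Let $B$ be a pointed block. Apply Lemma~\ref{lem:strip} to a short geodesic cutting off a spike over $B$. This gives numbers $p(x,c)>0$, indexed by the straight corners $x$ and the sharp corners $c$ of $B$, with
\begin{equation}\label{eq:walk}
\sum_c p(x,c)=1,\qquad \nu(c)=\sum_x p(x,c)\,\mu(x).
\end{equation}
(If the spike covers $B$ twice, then $B$ has just one sharp corner. Adding the two formulae of the lemma gives \eqref{eq:walk} with $p(x,c)=1$.)

Choose an arc $[x,c]$ in $B$ from $x$ to $c$. These arcs form a weighted directed graph with vertex set $X$. Each row of its transition matrix $\Pi$ has sum $1$ or $0$, and \eqref{eq:balance} and \eqref{eq:walk} say that $\mu\Pi=\mu$.

A \emph{closed class} is a minimal non-empty set $C\subset X$ such that every element of $C$ has an outgoing arc and all these arcs end in $C$. It carries a unique stationary probability measure $m_C$, which is positive on $C$. Hence
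\[
F_C=\sum_{x\in C}\sum_c m_C(x)\,p(x,c)\,[x,c]
\]
is a real 1--cycle in one of the vertex links. If $y$ lies in no closed class, then $\Pi^n(x,y)\to0$ for all $x$. Together with the Perron--Frobenius theorem, this gives
\begin{equation}\label{eq:classes}
\mu=\sum_C a_C\,m_C\qquad\text{for some } a_C\in\R.
\end{equation}
For infinitesimal slides, the cycles $F_C$ depend only on $z$.

\begin{pro}\label{pro:drift}
If $w\ne0$, then there is a closed class $C$ with $a_C\ne0$ and $\delta(F_C)\ne0$.
\end{pro}

\begin{proof}
By Lemma~\ref{lem:mu}, $\mu\neq0$. We only use linear relations between $\mu$ and $\nu$, so we may change both signs and assume that $\mu$ takes a positive value. Write $\mu^+$ and $\nu^+$ for the positive parts.

In a pointed block, all straight corners with $\mu\ne0$ belong to the same closed class, since they have a common successor. So $\mu$ does not change sign on the block, and \eqref{eq:walk} also holds for $\mu^+$ and $\nu^+$. Note also that if $\mu(e)\ne0$, then both ends of the straight wedge of $e$ lie in pointed blocks.

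Each pointed block is a disc, so we can choose small matching horocycles in the corresponding corners of the quadrilaterals. They truncate the spikes of $R$. Let $l$ denote truncated length, and put
\[
\Phi=\sum_e\mu^+(e)\,l(e)-\sum_b\nu^+(b)\,l(b),
\]
with sums over the straight and the sharp wedges.

Choose a base point on each edge of $P$, which is possible since $\re G(z)=0$. For a corner $x$ of a pointed block, let $d(x)$ be the signed distance from the base point to the horocycle at $x$. The length of a wedge is the sum of $d$ over its two ends, so \eqref{eq:walk} gives
\[
\Phi=\sum_{[x,c]}\mu^+(x)\,p(x,c)\,\big(d(x)-d(c)\big).
\]
If the horosphere through the base point at $x$ is continued along $[x,c]$, then it misses the base point at $c$ by $d(x)-d(c)$. Along a closed path these numbers therefore add up to $\pm\delta$, with a fixed sign. Hence
\[
\Phi=\pm\sum_{a_C>0}a_C\,\delta(F_C).
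\]
In particular, $\Phi$ does not depend on the horocycles. It suffices to show that $\Phi>0$.

For an arc $a$ in $R$, let $U(a)$ be the set of unit vectors based on $a$, with the measure $|\sin\theta|\,d\theta\,ds$ of total mass $4l(a)$. As in Crofton's formula, the geodesic flow from one arc to another preserves these measures~\cite{Sa}. Since $R$ has finite area, almost every geodesic starting on $\partial R$ has finite length.

Define a function $k$ on the unit vectors based on the interior edges of $\tau^\pm$ as follows. At the crossing $e_i$ of a geodesic as in Lemma~\ref{lem:strip}, traversed in either direction, let $k=\alpha_i+\beta_i$ in case (i) and $k=\alpha_i$ in case (ii). Elsewhere let $k=0$. The coefficients depend only on finite strips, so we may take $k$ to be measurable. We have $0\le k\le1$, and $k=1$ only on geodesics that cut off a spike. As the coefficients are non-negative, every geodesic in Lemma~\ref{lem:strip} satisfies
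\[
\sum_{\text{ends on }\partial R}\nu^+\ \le\ \sum_{\text{crossings}}k\,\mu^+.
\]

Let $\varepsilon$ be the total length of the horocyclic arcs in $R$. Among the vectors based on the truncated boundary, those whose geodesics meet these arcs have measure at most $4\varepsilon$. Integrating over the remaining geodesics gives
\[
4\sum_b\nu^+(b)\,l(b)\ \le\ \sum_e\mu^+(e)\int_{U(e)}k\ +\ 4\varepsilon\max|\nu|,
\]
where $b$ now runs over the truncated boundary edges of $R$, and $e$ over the truncated interior edges of $\tau^-$ and $\tau^+$. Each wedge occurs twice in these sums, so
\[
8\Phi\ \ge\ \sum_e\mu^+(e)\int_{U(e)}(1-k)\ -\ 4\varepsilon\max|\nu|.
\]
Take an edge $e$ with $\mu(e)>0$, and develop the quadrilateral formed by its two adjacent triangles. Fix a compact set of positive measure of vectors on $e$ whose geodesics meet two opposite sides of this quadrilateral. Such geodesics do not cut off a spike, so $k<1$ on this set. Letting $\varepsilon\to0$ gives $\Phi>0$.
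\end{proof}

\subsection{Torus links}

In general the contributions of different closed classes to $[w]$ can cancel. On a torus with all cone angles $2\pi$ there is no room for this.

\begin{lem}\label{lem:torus}
Suppose that $\Lk(v)$ is a torus with all cone angles $2\pi$, and that it contains a closed class $C$. Then it contains no other closed class, and
\[
w(\alpha)=\pm\,a_C\,\iota(\alpha,F_C)\qquad\text{for all }\alpha\in H_1(\Lk(v);\R).
\]
\end{lem}

\begin{proof}
Let $K\subset\Lk(v)$ be the union of the blocks having a straight corner in $C$. These blocks are pointed, and their sharp corners lie at elements of $C$. Hence every vertex of $K$ is either interior to a block of $K$ or a straight corner of a block of $K$.

Glue the remaining triangles of $\Lk(v)$ along their common sides to form a surface $Y$. All its boundary angles are at most $\pi$. Each $y\in C$ has a predecessor in $C$, so $K$ has a sharp corner at $y$ as well as a straight one. Distinct wedges are separated by tetrahedra that are not flat. So $Y$ has at least two corners at $y$, with positive angles adding up to $\pi$, and each of these angles is less than $\pi$. Every boundary component of $Y$ has such a corner, since it follows the boundary of one pointed block until it reaches an element of $C$. By \eqref{eq:GB}, all components of $Y$ are discs. So the complement of $K$ is a union of open discs, and $K$ carries the first homology of the torus.

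A second closed class would give a set $K'$ with the same properties. It would share no block with $K$, and hence no vertex. This is impossible.

A block in $\Lk(v)$ that is not pointed would also be disjoint from $K$. Any of its boundary components would be a simple closed curve in an open disc, with angle $\pi$ on both sides at each vertex. This contradicts \eqref{eq:GB}. So all blocks in $\Lk(v)$ are pointed.

In each triangle of $\Lk(v)$, join the centre to the three vertices by arcs weighted by the corresponding values of $w$. Since $w\in\TAS$, this is a cycle $F$, and $w(\alpha)=\pm\iota(\alpha,F)$ by definition. It is supported on the blocks, and its part in a block has boundary $\sum\mu(x)x-\sum\nu(c)c$. By \eqref{eq:walk} and \eqref{eq:classes}, the part of $a_CF_C$ in that block has the opposite boundary. Since the blocks are discs, $F$ is homologous to $-a_CF_C$.
\end{proof}

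\subsection{Smoothness and parametrisation}\label{sec:main}

Let $z$ be admissible, and form the cycles $F_C$ with the weights for infinitesimal slides. If the link of a surgery vertex contains a closed class $C$ with $\delta(F_C)\ne0$, we call the slope spanned by $F_C$ \emph{exceptional}. By Lemma~\ref{lem:torus}, each surgery vertex has at most one exceptional slope. By definition, it is not the surgery slope.

\begin{thm}\label{thm:main}
Let $z$ be an admissible cone solution, and let $\LL$ be a system of longitudes.
\begin{itemize}
\item[(i)] If no element of $\LL$ spans an exceptional slope, then $d(G,H_\LL)$ is injective at $z$.
\item[(ii)] If $\LL$ spans the surgery slope at every surgery vertex, then $d(G,H_\LL)$ is injective at $z$, and no other point of $\Zb$ has the same image under $(G,H_\LL)$.
\end{itemize}
\end{thm}

\begin{proof}
Let $w$ be a non-zero slide, and let $C$ be the class given by Proposition~\ref{pro:drift}. Since $\delta(F_C)\ne0$, it lies in the link of a surgery vertex. By (V), Lemma~\ref{lem:torus} applies to this link. So the only slope on it on which $w$ vanishes is the one spanned by $F_C$. This is not the surgery slope, and it is the exceptional slope if $w$ is infinitesimal. Both statements now follow from Lemma~\ref{lem:slide}.
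\end{proof}

\begin{cor}\label{cor:smooth}
Let $z$ be an admissible cone solution, for instance a collapsible one with all cone angles at most $2\pi$. Then $dG$ has rank $|T|-g$ near $z$, and the level set of $G$ through $z$ is a complex manifold of dimension $g$ near $z$. If $\LL$ avoids the exceptional slopes, then $H_\LL$ is a holomorphic chart on it at $z$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:TAS}, $G$ takes values in an affine space of dimension $\dim J-\dim\TAS=|T|-g$. Since $H_\LL$ has $g$ components, Theorem~\ref{thm:main} shows that $(G,H_\LL)$ is a local biholomorphism to the product of this affine space with $\C^g$.
\end{proof}

\begin{cor}\label{cor:complete}
Let $z$ be a cone solution satisfying \textup{(E)}, in which all vertices are complete and not all tetrahedra are flat. Then $z$ is admissible, and the conclusions of Theorem~\ref{thm:main} and Corollary~\ref{cor:smooth} hold for every system of longitudes.
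\end{cor}

\begin{proof}
Lemma~\ref{lem:automatic} gives (C), and there are no surgery vertices.
\end{proof}

\begin{cor}\label{cor:filling}
Suppose that all links are tori. Let $\LL=\{\lambda_v\}$ be a system of longitudes, let $\theta_v\in\R$ be arbitrary, and let $z\in\Zb$ be a collapsible solution of
\[
G(z)=(2\pi i,\dots,2\pi i),\qquad h_{\lambda_v}(z)=i\theta_v\quad(v\in V).
\]
Then $z$ is the only solution in $\Zb$, and the Jacobian of the system has rank $|T|$ at $z$. Collapsibility is automatic if some tetrahedron is not flat and no incomplete link contains an essential simple closed curve $\alpha$ with $h_\alpha(z)\in\R$.
\end{cor}

\begin{proof}
Since $\delta(\lambda_v)=0$, the first statement is a case of Theorem~\ref{thm:main}(ii). For the second, by Lemma~\ref{lem:automatic} it suffices to show that all blocks in incomplete links are discs. By \eqref{eq:GB} there are two other possibilities. One is an annulus with only straight corners, whose boundary curves are essential and have real holonomy. The other is the whole torus. In that case the homomorphism $\im h$ on its integral homology takes values in $\pi\Z$, and so vanishes on a primitive class.
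\end{proof}

\section{An exceptional slope}\label{sec:slope}

Thurston's triangulation of the figure-eight knot complement \cite[Chapter 4]{Th} has two tetrahedra, glued to each other along all four faces. Their shapes $s$ and $t$ satisfy
\begin{equation}\label{eq:eight}
s(s-1)\,t(t-1)=1,
\end{equation}
and the meridian $m$ and the longitude $\ell$ have exponentiated holonomies $t(1-s)$ and $s^2(1-s)^2$. For $0<s<1$, put
\[
t=\frac12+i\sqrt{\frac1{s(1-s)}-\frac14}.
\]
This is a solution with cone angles $2\pi$ and exactly one flat tetrahedron, so it is admissible.

The parameters $s$ and $1-s$ give the same value of $h_\ell$. Hence Theorem~\ref{thm:main}(ii) does not extend to arbitrary longitudes. At $s=\frac12$, the function $s$ is a local coordinate on the curve \eqref{eq:eight}, and $dt=dh_\ell=0$. So there is a non-zero infinitesimal slide, and $\ell$ spans an exceptional slope. The surgery slope at this point is spanned by $m$, since $|t(1-s)|=1$. A critical point of this kind is Choi's obstruction to positively oriented triangulations \cite{Ch,FPS}.

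\section{Level sets that are singular or too large}\label{sec:examples}

We now drop each of (E), (V) and (C) in turn. The mirror image of a tetrahedron has shapes $1/\overline{z(q)}$ at the corresponding edges. So doubling a complex along its free faces produces no shear at the edges of those faces. Doubling was used by Izmestiev~\cite{Iz} to construct infinitesimally flexible cone-manifolds.

\subsection{Cone angles slightly larger than $2\pi$}

Take a flat tetrahedron and a small $\varepsilon>0$. To each face attach a tetrahedron with angle $\varepsilon$ along the diagonal and angle $(\pi-\varepsilon)/2$ along the other two sides of that face. The result is a ball with all its edges on the boundary. Its double is a triangulation of $S^3$ with ten tetrahedra and $g=0$, carrying a cone solution that satisfies (C) and (V).

The two diagonals have cone angle $2\pi+4\varepsilon$, and all other cone angles are less than $2\pi$. The shape of the flat tetrahedron can be varied without changing $G$, so the level set has positive dimension. Thus the bound $2\pi$ in Corollary~\ref{cor:smooth} is optimal, even for complete structures.

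\subsection{A node at a solution satisfying (C) and (E)}

Cut the boundary of a 4--simplex $abcns$ along the faces $ans$, $bns$ and $cns$. The only edges that do not lie on a free face are then $ab$, $bc$ and $ca$. Let $Y$ be the double along the six free faces, and denote mirror images by bars.

For each vertex of $Y$, the sum of the log-curvature $G_Y$ over the ends of edges at that vertex is constant. At positively oriented shapes, $G_Y$ is a submersion onto the affine space defined by these relations \cite[Theorem 2 and the proof of Lemma 5]{CLT}. The vertices $a,b,c$ are distinct. So if $G_Y$ is fixed at all other edges, then the only local constraints at $ab,bc,ca$ and their mirror images are that $G_Y(ab)+G_Y(\overline{ab})$ and the two analogous sums are constant.

Take a tetrahedron $0123$ and glue $012$ to $123$. Cut $Y$ along $abc$, and glue the two copies of $abc$ to $013$ and $230$, reversing orientations. This creates an edge $e$ from $ab,01,12,23$, and an edge $e'$ from $bc,ca,02,13,03$. Make the new tetrahedron flat with diagonals $12$ and $03$, and let $p_1$ be the one of its shapes that lies in $(0,1)$. It contributes $\pi i\pm\log(p_1(1-p_1))$ to the log-curvature at $e$ and at $e'$, with opposite signs at the two edges. Perform the mirror construction at $\overline{abc}$, with parameter $p_2$; there the signs are reversed.

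Set $p_1=p_2=\frac12$, and give $Y$ positively oriented, mirror symmetric shapes. By adjusting $abns$ and $bcns$ we can remove the shear at $e$ and $e'$, and so obtain a cone solution. Each edge has at most one angle $\pi$, and vertical paths have at most two segments. Thus (C) and (E) hold. By the description of $G_Y$, the level set of $G$ is locally the product of a manifold with the curve
\[
p_1(1-p_1)=p_2(1-p_2),
\]
which has a node at $(\frac12,\frac12)$.

\subsection{Solutions that are not collapsible}

In the following two examples all cone angles are $2\pi$, so (E) and (V) hold and all links are tori.

The first has tetrahedra that are not flat. The figure-eight knot group preserves the regular ideal tessellation of $\HH^3$. It contains a hyperbolic element $\varphi$ of $PSL_2(\Z)$, acting on a plane tiled by faces. Let $A$ be the quotient by $\varphi$ of the strip of faces crossed by its axis. Since $\langle\varphi\rangle$ is separable \cite{ALR}, the annulus $A$ embeds in the 2--skeleton of a finite cover $X_1$. Call its boundary edges \emph{left} and \emph{right}, according to their side of the axis.

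Let $\Sigma$ be obtained from a second copy of $A$ by attaching to each left edge an ideally triangulated hyperbolic surface of genus $n$ with one boundary edge and one ideal vertex. For each interior edge of $\Sigma$ in turn, layer on two flat tetrahedra that flip the edge and flip it back. Then glue the top to the bottom by the identity. The resulting complex $X_2$ contains $A$ and has no shear. Its cone angles are $0$ at the right edges of $A$ and $2\pi$ elsewhere.

Let $D$ be the cone on the strip from the attracting fixed point of $\varphi$, modulo $\varphi$. It consists of flat tetrahedra. Its total angle is $\pi$ at the interior edges of $A$ and at the edges to the apex, and $0$ at the boundary edges of $A$. Cut each $X_j$ along $A$, and attach copies $D_j^\pm$ of $D$ to the two sides, where the sign records the orientation. Glue $D_j^+$ to $D_j^-$ along the faces over the left edges, and $D_1^\pm$ to $D_2^\mp$ along the faces over the right edges. This merges each right edge in $X_1$ with the corresponding edge in $X_2$. The shears of oppositely oriented copies cancel, so every edge now has log-curvature $2\pi i$.

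The shears inside the attached surfaces can be varied freely. Their number grows with $n$, while the number of vertices is bounded. For large $n$, the level set therefore has dimension greater than $g$.

The second example is a cusped hyperbolic manifold, and the solution is a limit of positively oriented ones. On the real branch $s<0$, $t>1$ of \eqref{eq:eight}, the cone angles are $2\pi$ and $dt/ds>0$. So all its points are such limits. The function $t(1-s)\cdot s^2(1-s)^2$ tends to $0$ at one end of this branch and to $\infty$ at the other. Choose a point where it equals $1$.

The corresponding representation sends $m$ to a hyperbolic element and kills $m\ell$. So it factors through the fundamental group of the Brieskorn homology sphere $\Sigma(2,3,7)$ \cite[Chapter 4]{Th}. Its image is infinite and perfect, hence Zariski dense, and therefore it factors through the $(2,3,7)$ triangle group $\Gamma$. By residual finiteness, $\Gamma$ has a torsion-free normal subgroup $\Gamma'$ of finite index $d$ such that $m$ has order $k>14$ in $\Gamma/\Gamma'$. The corresponding cover of the knot complement has $g=d/k$ cusps.

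The group $\Gamma'$ is a closed surface group of Euler characteristic $-d/42$, so its character variety has dimension $d/14$ at our representation. Following the fixed points of the peripheral subgroups turns nearby representations of $\Gamma'$ into nearby solutions of the gluing equations of the cover, and distinct characters give distinct solutions. The level set thus has dimension at least $d/14>g$ at the lifted solution. It has dimension $g$ at the positively oriented points nearby, so it is singular.

\end{document}
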